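\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\title{\bf The Spectral Sequence of a Moment Map:\\ a Short Proof of Ginzburg's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ginzburg's theorem that a momentum mapping for a compact Poisson Lie group yields a spectral sequence leading from equivariant to ordinary Poisson cohomology. The spectral sequence is read off from a single Cartan complex, in which the initial differential acts on a finite-dimensional factor only. The group action on multi-vector fields needed for convergence comes from an explicit embedding of the tangent bundle into an equivariant vector bundle. The proof uses no cohomology with infinite-dimensional coefficients, no transgression, and no covering groups.
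\end{abstract}

\tableofcontents

\section{Introduction}

The goal of this paper is a short proof of the main theorem of Ginzburg \cite{Gi2}. Let a compact Poisson Lie group $G$ act on a Poisson manifold $P$ with an equivariant momentum mapping. The theorem provides a spectral sequence
\[
E_2^{pq}=H^q(\fg)\otimes H^p_{\pi,G}(P)\ \Longrightarrow\ H^{p+q}_\pi(P),
\]
relating the equivariant Poisson cohomology of $P$ to its Poisson cohomology, and it also describes the $E_1$-term.

The original proof has two parts, and each rests on a substantial auxiliary result. First, the momentum mapping defines a representation of $\fg$ on the multi-vector fields $\CX(P)$. It differs from the Lie derivative and has to be integrated. This is done for the universal covering of $G$ in \cite{Gi1}, and a further argument in \cite{Gi2} descends to a finite covering. Secondly, the tensor product of $\CX(P)$ with the Weil algebra is filtered by means of contractions. A calculation identifies $d_0$ with a Chevalley--Eilenberg differential with coefficients in a Fr\'echet module, whose cohomology is found from a theorem of Mostow, with or without the van Est spectral sequence.

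We avoid both auxiliary results. For the first part, we write down an injective bundle map $TP\to TP\oplus\fg^*$ that carries the representation to the ordinary Lie derivative. Its image is then invariant under $G$, and so $G$ itself acts. For the second part, we take the Cartan complex of $\CX(P)\otimes\wedge\fg^*$. By its very definition, the differential of this complex is a sum of three terms: the differential of $\wedge\fg^*$ with trivial coefficients, the equivariant differential of $P$, and a term of higher filtration. The first two are $d_0$ and $d_1$. A Koszul homotopy and averaging identify the limit.

The algebraic tools are classical and go back to Cartan \cite{Ca} and Koszul \cite{Ko}; see also \cite{GHV}. Our complex imitates the familiar description of a $G$-space $X$ as the homotopy quotient of $X\times G$. We know of two other approaches to the algebraic part. One is the Chevalley--Koszul complex, treated for general $\fg$-differential complexes by Maszczyk and Weber \cite{MW} and by Alekseev and Meinrenken \cite{AM}. It gives more, namely a small model, but requires the Hopf--Samelson theorem and transgression. The other is the recent direct proof of Royo Prieto and Saralegi-Aranguren \cite{RS}, for differential forms and locally free actions. It decomposes the differential by means of a connection and shows that on invariant forms the coefficient part of $d_0$ is $-2$ times the Lie algebra differential. The same cancellation appears in \cite{MW}. In our complex there is no connection to choose and nothing to cancel.

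Neither approach concerns the integration of the representation on $\CX(P)$. We have not seen our embedding elsewhere, but it is close in spirit to Lu's Lie algebroid $\fg\oplus T^*P$ of a Poisson action \cite{Lu2} and to twisting by an element of $\wedge^2\fg$ as in \cite{AK}.

Section \ref{sec:alg} constructs the spectral sequence for an arbitrary $G$-differential complex. Section \ref{sec:poisson} shows that $\CX(P)$ is such a complex. The theorem is stated in full and deduced in Section \ref{sec:main}. The appendix, which is not needed for that deduction, shows that our spectral sequence is the same as Ginzburg's and recovers his version of the theorem for submersions.

Unless stated otherwise, $G$ is compact and connected, and $dg$ is its normalized Haar measure. Complexes are real and non-negatively graded. Commutators and tensor products obey the usual sign rule. Results of \cite{Gi2} are numbered as in the arXiv version.

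\section{Equivariant cohomology}
\label{sec:alg}

\subsection{The Cartan model and the Weil model}

A \emph{$\fg$-differential complex} is a complex $(A,d)$ with operators $i_\xi$ of degree $-1$, linear in $\xi\in\fg$, such that
\[
[i_\xi,i_\eta]=0,\qquad [\CL_\xi,i_\eta]=i_{[\xi,\eta]},\qquad\text{where }\CL_\xi=[d,i_\xi].
\]
Then $\CL$ is a representation of $\fg$. An element is \emph{horizontal} if all $i_\xi$ annihilate it, and \emph{basic} if it is also invariant. The invariant and the basic elements form subcomplexes $A^\fg$ and $A_b$. A tensor product of $\fg$-differential complexes is again one, with the sums of the differentials and of the contractions.

Fix a basis $e_k$ of $\fg$ and write $i_k=i_{e_k}$. The dual basis gives generators $y^k$ of degree one of $\Lambda=\wedge\fg^*$, and generators $u^k$ of degree two of $S=S\fg^*$. Both algebras carry the coadjoint action. With the Chevalley--Eilenberg differential $d_\Lambda$ and the contractions $\iota_\xi$, the algebra $\Lambda$ is a $\fg$-differential complex, and its cohomology is $H(\fg)$. The \emph{equivariant cohomology} $H_G(A)$ is the cohomology of the \emph{Cartan complex}
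\[
A_\fg=(A\otimes S)^\fg,\qquad d_G=d-\sum u^ki_k .
\]

The Weil algebra is needed only to put the $E_1$-term in the form used in \cite{Gi2}. It is the $\fg$-differential complex $W=S\otimes\Lambda$ with contractions $\iota_\xi$ and differential $\kappa+d'$. Here
\[
\kappa=\sum u^k\iota_k ,
\]
and $d'$, the Chevalley--Eilenberg differential with coefficients in $S$, raises the degree in $\Lambda$. (The opposite sign of $\kappa$ in \cite{Gi2} corresponds to $u^k\mapsto-u^k$.) Denote by $\eps$ the operation of setting all $y^k$ equal to zero. The next lemma and its corollary are well known \cite{Ca,MQ}.

\begin{lemma}
\label{lem:hor}
Let $B$ be a graded vector space with anticommuting operators $i_k$ of degree $-1$. Then $\eps\colon B\otimes\Lambda\to B$ maps the common kernel of the operators $i_k+\iota_k$ bijectively onto $B$. The inverse is $b\mapsto T(b\otimes1)$, where $T=\prod_k(1-y^ki_k)$.
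\end{lemma}

\begin{proof}
The factors of $T$ commute and are invertible. The $k$th factor commutes with $i_l$ and $\iota_l$ for $l\neq k$, and $(i_k+\iota_k)(1-y^ki_k)=(1-y^ki_k)\iota_k$. Hence $(i_k+\iota_k)T=T\iota_k$, and the common kernel is $T(B\otimes 1)$. Finally, $\eps T=\eps$.
\end{proof}

\begin{cor}
\label{cor:weil}
The map $\eps\colon(A\otimes W)_b\to A_\fg$ is an isomorphism of complexes.
\end{cor}

\begin{proof}
As $\eps$ is equivariant, bijectivity follows from the lemma with $B=A\otimes S$. For a basic $b$ we have $\iota_kb=-i_kb$, and so $\eps(d+\kappa+d')b=d_G\,\eps b$.
\end{proof}

\subsection{The spectral sequence of a $\fg$-differential complex}

Let $C$ be the Cartan complex of $A\otimes\Lambda$. Setting $M=A\otimes S$, we have by definition
\begin{equation}
\label{eq:D}
C=\bigoplus_{p,q\geq0}(M^p\otimes\Lambda^q)^\fg,\qquad D=d_\Lambda+d_G-\kappa .
\end{equation}
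The three terms of the differential $D$ have bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$.

\begin{lemma}
\label{lem:koszul}
The map $C\to A^\fg$ that sets all $y^k$ and $u^k$ equal to zero induces an isomorphism in cohomology.
\end{lemma}

\begin{proof}
This is a surjective chain map, so we must show that its kernel $K$ is acyclic. Define the \emph{weight} $N$ as the total number of factors $y^k$ and $u^k$. Then $K$ is the part of $C$ of positive weight. The equivariant operator $\sigma=-\sum y^k\,\partial/\partial u^k$ preserves the weight and satisfies $[d,\sigma]=0$ and $[-\kappa,\sigma]=N$. The remaining terms of $D$, namely $d_\Lambda$ and $-\sum u^ki_k$, raise the weight by one. Therefore
\[
D\sigma+\sigma D=N+(\text{an operator raising the weight}).
\]
The weights occurring in $K^n$ lie between $1$ and $n$, so this operator is invertible on $K$. A complex with a null-homotopic automorphism is acyclic.
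\end{proof}

\begin{thm}
\label{thm:alg}
The filtration of $C$ by the degree $p$ gives a spectral sequence that converges to $H(A^\fg)$ and has
\[
E_1^{pq}=A_\fg^p\otimes H^q(\fg),\qquad d_1=d_G\otimes1,\qquad E_2^{pq}=H^p_G(A)\otimes H^q(\fg).
\]
\end{thm}

\begin{proof}
The spectral sequence lies in the first quadrant, so it converges to $H(C)=H(A^\fg)$. By \eqref{eq:D}, we have $E_0=(M\otimes\Lambda)^\fg$ and $d_0=d_\Lambda$.

Using an invariant inner product, split the finite-dimensional space $\Lambda$ into graded submodules
\begin{equation}
\label{eq:split}
\Lambda=\CH\oplus d_\Lambda Q\oplus Q,\qquad \ker d_\Lambda=\CH\oplus d_\Lambda Q .
\end{equation}
Then $\CH\cong H(\fg)$. The action on $\CH$ is trivial, since $\CL_\xi\phi=d_\Lambda\iota_\xi\phi$ lies in $\CH\cap d_\Lambda Q=0$ for $\phi\in\CH$. The map $d_\Lambda\colon Q\to d_\Lambda Q$ is an isomorphism of modules, so $d_0$ takes $(M\otimes Q)^\fg$ isomorphically onto $(M\otimes d_\Lambda Q)^\fg$. What remains is
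\[
E_1=(M\otimes\CH)^\fg=A_\fg\otimes\CH .
\]
For $m\in A^p_\fg$ and $\phi\in\CH$ we have $D(m\otimes\phi)=d_Gm\otimes\phi-\kappa(m\otimes\phi)$, and the last term has filtration $p+2$. Thus $d_1=d_G\otimes1$, which gives the $E_2$-term.
\end{proof}

\subsection{Averaging}

We call $A$ a \emph{$G$-differential complex} if every $A^n$ is a Fr\'echet space, $d$ and $i_\xi$ are continuous, and $\CL$ is the derivative of a smooth representation of $G$. Differentiation along one-parameter subgroups then shows that $gd=dg$, that $g\,i_\xi\,g^{-1}=i_{\Ad_g\xi}$, and that $A^G=A^\fg$. The following is the classical averaging argument (cf.\ \cite[Vol.~II, Ch.~IV]{GHV}).

\begin{lemma}
\label{lem:av}
For a $G$-differential complex, the inclusion $A^\fg\to A$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Choose a bi-invariant metric on $G$. Outside the cut locus of $e$, a closed set of measure zero, each $g$ has a unique shortest logarithm $\log g\in\fg$, which is a bounded continuous function of $g$. Hence the integrals
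\[
Ia=\int_Gga\,dg,\qquad ha=\int_G\int_0^1\exp(t\log g)\,i_{\log g}\,a\;dt\,dg
\]
exist for all $a\in A$. The operator $I$ is a chain projection onto $A^\fg$. Put $\xi=\log g$ in the identity
\[
\frac{d}{dt}\exp(t\xi)a=d\exp(t\xi)\,i_\xi a+\exp(t\xi)\,i_\xi\,da
\]
and integrate over $t$ and $g$. The result is $I-1=dh+hd$.
\end{proof}

Combining Theorem \ref{thm:alg}, Lemma \ref{lem:av} and Corollary \ref{cor:weil}, we obtain \cite[Theorem 2.23]{Gi2}.

\begin{cor}
\label{cor:gen}
For every $G$-differential complex $A$ there is a spectral sequence converging to $H(A)$ with $E_1^{pq}=H^q(\fg)\otimes(A\otimes W)^p_b$ and $E_2^{pq}=H^q(\fg)\otimes H^p_G(A)$.
\end{cor}

\section{A result from Poisson geometry}
\label{sec:poisson}

\subsection{Momentum mappings and contractions}

We first recall the standard facts behind the definition of equivariant Poisson cohomology. Let $(P,\pi)$ be a Poisson manifold, and let $L$ denote the usual Lie derivative. For one-forms $\alpha$ and $\beta$, set
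\[
\beta(\pi^\#\alpha)=\pi(\alpha,\beta),\qquad\{\alpha,\beta\}=L_{\pi^\#\alpha}\beta-i_{\pi^\#\beta}\,d\alpha .
\]
These operations make $T^*P$ a Lie algebroid. Its cochain complex is $(\CX(P),d_\pi)$, with cohomology $H_\pi(P)$. The operator $\CL_\alpha=[d_\pi,i_\alpha]$ is a derivation of $\CX(P)$, acts on functions as $\pi^\#\alpha$, and satisfies $[\CL_\alpha,i_\beta]=i_{\{\alpha,\beta\}}$; see \cite{BV,Va}. For a vector field $v$ and $X=\pi^\#\alpha$, the last identity gives
\[
\beta(\CL_\alpha v)=X(\beta(v))-\{\alpha,\beta\}(v)=\beta([X,v])+d\alpha(\pi^\#\beta,v).
\]
In other words, as observed in \cite{Gi1},
\begin{equation}
\label{eq:L}
\CL_\alpha v=[\pi^\#\alpha,v]+\pi^\#i_v\,d\alpha .
\end{equation}

Let $(G,\pi_G)$ be a Poisson Lie group with dual group $G^*$ and cobracket $\delta\colon\fg\to\wedge^2\fg$. Denote by $\theta_\xi$ the left-invariant one-form on $G^*$ equal to $\xi\in\fg$ at the identity. These forms satisfy $\{\theta_\xi,\theta_\eta\}=\theta_{[\xi,\eta]}$ and the Maurer--Cartan equation; see \cite{LW,Lu1}.

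Suppose that $G$ acts on $P$. Let $\xi_P$ generate the flow of $\exp(-t\xi)$, so that $[\xi_P,\eta_P]=[\xi,\eta]_P$. An \emph{equivariant momentum mapping} \cite{Lu1} is a Poisson map $\mu\colon P\to G^*$ such that the forms $\alpha_\xi=\mu^*\theta_\xi$ satisfy $\pi^\#\alpha_\xi=\xi_P$. Pulling back the two properties of $\theta_\xi$, we get
\begin{equation}
\label{eq:alpha}
\{\alpha_\xi,\alpha_\eta\}=\alpha_{[\xi,\eta]},\qquad d\alpha_\xi=-\alpha(\delta\xi),
\end{equation}
where $\alpha(\eta\wedge\zeta)=\alpha_\eta\wedge\alpha_\zeta$. By the first identity, the contractions $i_\xi=i_{\alpha_\xi}$ make $\CX(P)$ a $\fg$-differential complex. Its equivariant cohomology is, by definition, the \emph{equivariant Poisson cohomology} $H_{\pi,G}(P)$. (In \cite{Gi2} one contracts with $-\alpha_\xi$, which again amounts to $u^k\mapsto-u^k$.)

\subsection{Integrating the action on multi-vector fields}

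\begin{thm}
\label{thm:int}
With these contractions, $\CX(P)$ is a $G$-differential complex.
\end{thm}

\begin{proof}
Let $\Delta(g)\in\wedge^2\fg$ be the right translate of $\pi_G(g)$ to $e$. Multiplicativity of $\pi_G$ means that $\Delta(gg')=\Delta(g)+\Ad_g\Delta(g')$. Integrating over $g'$, we find $\Delta(g)=r-\Ad_gr$ with $r=\int_G\Delta(g)\,dg$. Since $\delta$ is the derivative of $\Delta$ at $e$, it follows that $\delta\xi=-[\xi,r]$, and so $d\alpha_\xi=\alpha([\xi,r])$.

Define bundle maps $\varphi\colon TP\to P\times\fg^*$ and $R_s\colon TP\to TP$, the latter linear in $s\in\wedge^2\fg$, by
\[
\varphi(v)(\eta)=\alpha_\eta(v),\qquad R_{\eta\wedge\zeta}\,v=\alpha_\eta(v)\,\zeta_P-\alpha_\zeta(v)\,\eta_P .
\]
Thus $R_sv=\pi^\#i_v\alpha(s)$. The group $G$ acts on the bundle $V=TP\oplus(P\times\fg^*)$ by tangent maps and the coadjoint action. Write $L_\xi$ for the induced infinitesimal action on sections. On vector fields $L_\xi v=[\xi_P,v]$, and \eqref{eq:L} becomes
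\begin{equation}
\label{eq:LR}
\CL_\xi=L_\xi+R_{[\xi,r]} .
\end{equation}
Applied to a vector field, the identity $[\CL_\xi,i_\eta]=i_{[\xi,\eta]}$ reads
\[
\xi_P(\alpha_\eta(v))=\alpha_{[\xi,\eta]}(v)+\alpha_\eta(\CL_\xi v).
\]
This says that $L_\xi\,\varphi=\varphi\,\CL_\xi$. Together with the Leibniz rule it also gives $L_\xi R_s=R_{[\xi,s]}+R_s\CL_\xi$. Taking $s=r$ and using \eqref{eq:LR}, we obtain $L_\xi(1+R_r)=(1+R_r)\CL_\xi$. Hence the bundle map
\[
j\colon TP\to V,\qquad j(v)=(v+R_rv,\ \varphi(v)),
\]
satisfies $L_\xi\,j=j\,\CL_\xi$. It is injective on each fiber, because $R_r$ vanishes on $\ker\varphi$.

So $V'=j(TP)$ is a subbundle whose sections are preserved by all $L_\xi$. Such a subbundle is $G$-invariant. Indeed, the generator $\xi_V$ of the action on the total space satisfies $\xi_V\circ w=dw(\xi_P)-L_\xi w$ for every section $w$, with $L_\xi w$ regarded as vertical. If $w$ is a section of $V'$, both terms on the right are tangent to $V'$. Thus $\xi_V$ is tangent to the closed submanifold $V'$, and its flow preserves $V'$.

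Transport the action from $V'$ to $TP$ by means of $j$. We obtain a smooth representation of $G$ on the Fr\'echet space $\CX(P)$ of sections of $\wedge TP$. Its derivative along $\xi$ is a derivation equal to $\CL_\xi$ on functions and on vector fields, and therefore on all of $\CX(P)$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:int} is slightly stronger than the statement on $\CX(P)$ in \cite[Theorem 3.1(ii)]{Gi2}, where only a finite covering of $G$ is shown to act. Solving $j(g\cdot v)=g\,j(v)$ gives the action in closed form: $g\cdot v=g_*(v+R_sv)$ with $s=r-\Ad_g^{-1}r$.
\end{rmk}

\section{The spectral sequence of a momentum mapping}
\label{sec:main}

\subsection{The main theorem}

\begin{thm}[{Ginzburg \cite[Theorem 5.1]{Gi2}}]
\label{thm:main}
Let a compact connected Poisson Lie group $G$ act on a Poisson manifold $P$ by a Poisson action with an equivariant momentum mapping $\mu\colon P\to G^*$. Then there is a spectral sequence converging to $H_\pi(P)$ with
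\[
E_1^{pq}=H^q(\fg)\otimes(\CX(P)\otimes W)^p_b,\qquad E_2^{pq}=H^q(\fg)\otimes H^p_{\pi,G}(P).
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:int}, Corollary \ref{cor:gen} applies to $A=\CX(P)$.
\end{proof}

Corollary \ref{cor:gen} also covers the variant in \cite[Remark 5.2]{Gi2}, where only a pre-momentum mapping is given and the representation is assumed to integrate.

Ginzburg works with the \emph{contraction filtration}, defined on any $\fg$-differential complex $B$ by
\begin{equation}
\label{eq:filt}
F_pB^{p+q}=\{b\in B^{p+q}\mid i_{\xi_0}\cdots i_{\xi_q}b=0\ \text{ for all }\xi_0,\dots,\xi_q\in\fg\}
\end{equation}
for $q\geq0$, and by $F_pB^{p+q}=0$ for $q<0$. The following supplement is proved in the appendix. Its second part is \cite[Theorem 5.3]{Gi2}. Let $\CX(\mu)$ be the space of multi-vector fields that are tangent to the fibers of $\mu$ and $G$-invariant in the usual sense.

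\begin{thm}
\label{thm:supp}
Keep the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
\item[\rm(i)] From the $E_1$-term on, the spectral sequence constructed above is isomorphic to that of the contraction filtration of $\CX(P)\otimes W$.
\item[\rm(ii)] If $\mu$ is a submersion, then $\CX(\mu)$ is a subcomplex of $\CX(P)$. The contraction filtration of $\CX(P)$ gives a spectral sequence converging to $H_\pi(P)$ with $E_1^{pq}=H^q(\fg)\otimes\CX^p(\mu)$ and $E_2^{pq}=H^q(\fg)\otimes H^p(\CX(\mu))$.
\end{enumerate}
\end{thm}

\subsection{Examples}

\begin{exam}
Let $G$ be the circle. Then $d_\Lambda=0$, and $C=A_\fg\oplus A_\fg\,y$ is, up to signs, the cone of multiplication by $u$. The spectral sequence reduces to the Gysin sequence
\[
\cdots\longrightarrow H^{n-2}_{\pi,G}(P)\stackrel{u}{\longrightarrow}H^n_{\pi,G}(P)\longrightarrow H^n_\pi(P)\longrightarrow H^{n-1}_{\pi,G}(P)\longrightarrow\cdots .
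\]
\end{exam}

\begin{exam}
Compactness of $G$ is not repeated in the statement of \cite[Theorem 5.1]{Gi2}, but it is assumed in the results from which that theorem is derived. It cannot be dropped. Let $G=\R$ translate the coordinate $x$ on the symplectic plane $P$. Identifying multi-vector fields with forms, we see that the Cartan complex is $\Omega(\R)\otimes\wedge(dx)\otimes\R[u]$ with $d_G(dx)=\pm u$. So $H_{\pi,G}(P)=\R$ is concentrated in degree zero. The term $E_2^{01}=\R$ would then survive, whereas $H^1_\pi(P)=0$.
\end{exam}

\section{Appendix: Proof of Theorem \ref{thm:supp}}

Let $B$ be a $G$-differential complex. By Cartan's identity, \eqref{eq:filt} is a filtration by subcomplexes. We claim that, from $E_1$ on, its spectral sequence is that of $(B\otimes\Lambda)_b$ filtered by the degree in $B$.

Each $F_p$ is closed and is preserved by $G$ and by the contractions. Hence it is preserved by the operators $I$ and $h$ of Lemma \ref{lem:av}, and the inclusion $B^\fg\to B$ induces an isomorphism on $E_1$. By Lemma \ref{lem:hor}, the chain map $\eps\colon(B\otimes\Lambda)_b\to B^\fg$ is bijective. The coefficient of $y^{k_1}\cdots y^{k_l}$ in $T(b\otimes1)$ is $\pm i_{k_1}\cdots i_{k_l}b$. So $b\in F_p$ if and only if $T(b\otimes1)\in B^{\geq p}\otimes\Lambda$, and the claim follows.

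Now let $A=\CX(P)$. To prove (i), take $B=A\otimes W$. Corollary \ref{cor:weil}, applied to $A\otimes\Lambda$, gives an isomorphism $(A\otimes W\otimes\Lambda)_b\cong C$. Both it and its inverse preserve the total degree, and neither raises the degree in the last factor $\Lambda$. Hence both respect the filtrations.

To prove (ii), take $B=A$. The map $\varphi$ is $d\mu$ followed by left translation, so it is onto and has kernel $\ker d\mu$. The horizontal elements $A_\hor$ are therefore the sections of $\wedge\ker d\mu$. On them $\CL_\xi$ is the usual Lie derivative, by \eqref{eq:LR} and the Leibniz rule. Thus $\CX(\mu)=A_b$. Surjectivity of $\varphi$ also provides vector fields $v^k$ with $i_lv^k=\delta^k_l$.

If an element of $(A\otimes\Lambda)_b$ has degree $p+q$ and filtration $p$, its component in $A^p\otimes\Lambda^q$ lies in $(A^p_\hor\otimes\Lambda^q)^\fg$. Every $c$ in the latter space arises in this way. Indeed, substituting the horizontal elements $y^k-v^k$ for $y^k$ in $c$ and averaging over $G$ produces a basic element with leading component $c$.

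Consequently, the filtered inclusion of complexes $(A\otimes\Lambda)_b\subset C$ identifies the $E_0$-term with $(A_\hor\otimes\Lambda)^\fg\subset(M\otimes\Lambda)^\fg$, and $d_0=d_\Lambda$. By \eqref{eq:split}, the $E_1$-term is the subspace $A_b\otimes\CH$ of $A_\fg\otimes\CH$. By Theorem \ref{thm:alg}, the differential $d_1$ is the restriction of $d_G\otimes1$ to this subspace, which is $d_\pi\otimes1$. \qed

\end{document}
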